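\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\dd#1{{\,\mathrm{d}}#1}
\def\ve{\varepsilon}
\def\tf{\tilde{f}}
\def\tV{\tilde{V}}
\def\tA{\tilde{A}}
\def\tX{\tilde{X}}
\def\Bin{\mathrm{Bin}}
\def\Po{\mathrm{Po}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title{The binomial splitting process of corner parking:\\
a short proof by thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fuchs, Hwang, Itoh and Mahmoud found the mean, the variance and the
distribution of a binomial splitting process, each to within
$O(1/n)$, by Mellin inversion and analytic de-Poissonization. All
three results are derived here from one elementary estimate. Apart
from an exponentially small defect, a step of the process is a
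binomial thinning. A telescoping sum of these defects and Le Cam's
inequality then compare the process with its Poissonized version.
No contour integral or estimate in the complex plane is needed, and
the approximation of the distribution is obtained in total
variation.
\end{abstract}

\medskip

\paragraph{Introduction.}
Fix $0<p\le q:=1-p$. This note concerns the random variables given
by $X_0=0$ and
\begin{equation}\label{rec}
    X_n \stackrel{d}{=} X_{I_n}+1 \qquad(n\ge1),
\end{equation}
where $I_n$ is independent of the sequence $(X_m)$ and has the law
\[
    \mathbb{P}(I_n=\ell)=\binom{n}{\ell}
    \frac{p^\ell\bigl(q^{n-\ell}-(q-p)^{n-\ell}\bigr)}{1-q^n}
    \qquad(0\le\ell<n).
\]

Fuchs, Hwang, Itoh and Mahmoud \cite{FHIM} introduced $X_n$ to count
the cars in an $n$-dimensional corner parking problem, where $1/p$
is an integer. For $p=1/2$ the same law describes the depth in a
symmetric PATRICIA trie \cite{RJS93}, the number of distinct values
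in a geometric sample \cite{AKP06}, and the number of occupied urns
in a geometric urn model \cite{HJ08}.

The three theorems of \cite{FHIM} give the mean, the variance and
the distribution of $X_n$ with error $O(1/n)$. Their proofs use
Mellin inversion \cite{FGD95} and analytic de-Poissonization
\cite{JS98}. Much of the work goes into bounding the solutions of
functional equations inside and outside a sector of the complex
plane, and this has to be done anew, uniformly, for the point
probabilities. We prove all three theorems, with the same constants,
periodic functions and error terms, without any such bounds. We keep
the notation and the functional equations of \cite{FHIM}, but assume
no result from that paper.

Real-variable methods for related problems are known. Janson,
Lavault and Louchard \cite{JLL08} treat stochastically monotone
recurrences of the type \eqref{rec} by coupling; their general
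theorem has error $o(1)$ and does not identify the periodic
functions. Zacharovas \cite{Z25} bounds the error of
de-Poissonization by finite differences of the sequence, which must
then be estimated. The closest precedent for our argument is the
occupancy problem, where binomial and Poisson probabilities are
compared urn by urn \cite{GHP07}, and where Le Cam's inequality
\cite{LeCam60} has been used to de-Poissonize \cite{BG09}. Our one
additional step is the identity \eqref{tele} below, which makes such
a comparison available for the whole law of $X_n$ and for every $p$.

Throughout, $O$-constants may depend on $p$, and
\[
    L:=\log(1/p),\qquad \lambda:=\log_{1/p}n,\qquad
    \chi_k:=2k\pi i/L,\qquad
    \psi^*(s):=\int_0^\infty\psi(x)x^{s-1}\dd x.
\]

\paragraph{Poisson generating functions.}
Put $\pi_{m,k}:=\mathbb{P}(X_m=k)$ for $k\in\mathbb{Z}$. Since
$I_m<m$, we have $\pi_{m,k}=0$ unless $0\le k\le m$. With the
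convention $0^0=1$, the recurrence \eqref{rec} reads
\begin{equation}\label{pi}
    (1-q^m)\pi_{m,k}=\sum_{0\le\ell\le m}\binom{m}{\ell}p^\ell
    \bigl(q^{m-\ell}-(q-p)^{m-\ell}\bigr)\pi_{\ell,k-1},
\end{equation}
and this also holds for $m=0$, when both sides vanish.

For real $x\ge0$ let $\tX(x):=X_N$, where $N$ is an independent
Poisson variable of mean $x$, and write
\[
    \tA_k(x):=\mathbb{P}(\tX(x)=k),\qquad
    \tf_1(x):=\mathbb{E}(\tX(x)),\qquad
    \tV(x):=\mathbb{V}(\tX(x)).
\]
Multiplying \eqref{pi} by $e^{-x}x^m/m!$ and summing over $m$ gives
\begin{equation}\label{A}
    \tA_k(x)=(1-e^{-px})\tA_{k-1}(px)+e^{-px}\tA_k(qx).
\end{equation}
In words, $\tX(x)$ is distributed as $1+\tX(px)$ with probability
$1-e^{-px}$, and as $\tX(qx)$ otherwise.

The derivative of $e^{-x}\sum a_mx^m/m!$ is
$e^{-x}\sum(a_{m+1}-a_m)x^m/m!$, and $0\le X_m\le m$. Hence $\tf_1$,
$\tV$ and their derivatives grow at most polynomially on
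$[0,\infty)$. Also $\tf_1(0)=\tV(0)=0$.

\paragraph{Expected value of $X_n$.}
Taking means in \eqref{A}, with $x/p$ in place of $x$, we get
\begin{equation}\label{f}
    \tf_1(x/p)-\tf_1(x)=1-e^{-x}+\phi(x),\qquad
    \phi(x):=e^{-x}\bigl(\tf_1(qx/p)-\tf_1(x)\bigr).
\end{equation}

\begin{thm}\label{thm-mean}
As $n\to\infty$,
\[
    \mathbb{E}(X_n)=\log_{1/p}n+\frac{\gamma+\phi^*(0)}{\log(1/p)}
    -\frac12+Q(\log_{1/p}n)+O(n^{-1}),
\]
where $\gamma$ is Euler's constant and $Q$ is the absolutely
convergent series
\[
    Q(u):=\sum_{k\ne0}
    \frac{\phi^*(\chi_k)-\Gamma(\chi_k)}{\log(1/p)}\,e^{-2k\pi iu}.
\]
\end{thm}

For $p=q$ the function $\phi$ vanishes, which gives the following.

\begin{cor}
If $p=1/2$, then
\[
    \mathbb{E}(X_n)=\log_2n+\frac{\gamma}{\log2}-\frac12
    -\frac1{\log2}\sum_{k\ne0}\Gamma(\chi_k)n^{-\chi_k}+O(n^{-1}).
\]
\end{cor}

\paragraph{Outline of proof.}
We first replace $X_n$ by $\tX(n)$, and then solve \eqref{f} by
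computing the Fourier coefficients of a periodic function. The first
step is done once for all three theorems.

\begin{prop}\label{prop}
Let $\rho:=\sqrt q$. Then
\[
    \sum_{k\ge0}\rho^{-|k-\lambda|}
    \bigl|\mathbb{P}(X_n=k)-\tA_k(n)\bigr|=O(n^{-1}).
\]
\end{prop}

Since $t$ and $t^2$ are $O(\rho^{-|t|})$ for real $t$, it follows
that
\begin{equation}\label{mom}
    \mathbb{E}\bigl((X_n-\lambda)^r\bigr)
    =\mathbb{E}\bigl((\tX(n)-\lambda)^r\bigr)+O(n^{-1})
    \qquad(r=1,2).
\end{equation}

\paragraph{De-Poissonization by thinning.}
To thin a set is to keep each of its elements independently with
probability $p$. Thinning takes the binomial law $\Bin_{n,t}$ to
$\Bin_{n,pt}$, and the Poisson law $\Po_x$ to $\Po_{px}$. Thus the
differences $\delta_j:=\Bin_{n,p^j}-\Po_{np^j}$ satisfy
\begin{equation}\label{thin}
    \sum_{m\ge\ell}\delta_j(m)\binom m\ell p^\ell q^{m-\ell}
    =\delta_{j+1}(\ell)\qquad(j\ge0).
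\end{equation}
They are also small. With $x_j:=np^j$, Le Cam's inequality in the
form of Lemma~\ref{lecam} (see the Appendix) says that
\begin{equation}\label{small}
    \sum_{m\ge0}\rho^m|\delta_j(m)|
    \le\frac6n\,x_j^2e^{-(1-\rho)x_j}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop}]
Define the defect $\ve_{m,k}$ to be the error made by treating the
first step of \eqref{rec} as a thinning:
\[
    \ve_{m,k}:=\pi_{m,k}
    -\sum_{\ell\le m}\binom m\ell p^\ell q^{m-\ell}\pi_{\ell,k-1}.
\]
By \eqref{pi},
\[
    \ve_{m,k}=q^m\pi_{m,k}
    -\sum_{\ell\le m}\binom m\ell p^\ell(q-p)^{m-\ell}\pi_{\ell,k-1}.
\]
As functions of $k$, the two terms on the right are nonnegative,
vanish for $k>m+1$, and have total mass $q^m$ each. Therefore
\begin{equation}\label{defect}
    \sum_{k\ge0}\rho^{-k}|\ve_{m,k}|\le2q^m\rho^{-m-1}=2\rho^{m-1}.
\end{equation}

By \eqref{thin} and the definition of the defect,
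\[
    \sum_m\delta_j(m)\ve_{m,k-j}
    =\sum_m\delta_j(m)\pi_{m,k-j}
    -\sum_m\delta_{j+1}(m)\pi_{m,k-j-1}.
\]
Add these identities for $0\le j\le k$. Since $\Bin_{n,1}$ is the
unit mass at $n$ and $\pi_{m,-1}=0$, the result is
\begin{equation}\label{tele}
    \mathbb{P}(X_n=k)-\tA_k(n)
    =\sum_{0\le j\le k}\ \sum_{m\ge0}\delta_j(m)\ve_{m,k-j}.
\end{equation}

As $p\le\rho<1$ and $x_j=p^{j-\lambda}$, we have for $j\le k$
\[
    \rho^{-|k-\lambda|}\le p^{-|j-\lambda|}\rho^{-(k-j)}
    \le(x_j+x_j^{-1})\rho^{-(k-j)}.
\]
Multiply \eqref{tele} by $\rho^{-|k-\lambda|}$, take absolute
values, and sum first over $k$ by \eqref{defect} and then over $m$
by \eqref{small}. This gives
\[
    \sum_{k\ge0}\rho^{-|k-\lambda|}
    \bigl|\mathbb{P}(X_n=k)-\tA_k(n)\bigr|
    \le\frac{12}{\rho n}\sum_{j\ge0}(x_j^3+x_j)e^{-(1-\rho)x_j}.
\]
The last summand is $O(\min\{x_j,x_j^{-1}\})$, and the $x_j$ form a
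geometric progression of ratio $p$. So the last sum is bounded
independently of $n$.
\end{proof}

\paragraph{Fourier series.}
The next lemma is a standard fact about harmonic sums, usually
obtained by residues \cite{FGD95}. A direct proof is short.

\begin{lmm}\label{fourier}
Let $F\in C^1[0,\infty)$ satisfy $F(0)=0$ and
\[
    F(x/p)-F(x)=c(1-e^{-x})+\psi(x),
\]
where $c$ is a constant and $\psi(x),\psi'(x)=O(e^{-x/2})$. Then,
for $x\ge1$,
\[
    F(x)=c\log_{1/p}x+\sum_{k\in\mathbb{Z}}G_kx^{-\chi_k}
    +O(e^{-x/2}),
\]
the series being absolutely convergent, with
\[
    G_0=\frac{c\gamma+\psi^*(0)}{L}-\frac c2,\qquad
    G_k=\frac{\psi^*(\chi_k)-c\,\Gamma(\chi_k)}{L}\quad(k\ne0).
\]
\end{lmm}

\begin{proof}
Write $x=p^{-u}$ and $g(u):=F(x)-cu$. The increment
$g(u+1)-g(u)=\psi(x)-ce^{-x}$ is $O(e^{-x/2})$, and its derivative
in $u$ is $O(xe^{-x/2})$. Hence, as the integer $M$ tends to
infinity, $g(u+M)$ and its derivative converge locally uniformly.
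The limit $G(u)$ is a $C^1$ function of period $1$, and
$G(u)-g(u)=O(e^{-x/2})$ for $x\ge1$. Being $C^1$, it is the sum of
its absolutely convergent Fourier series $\sum G_ke^{-2k\pi iu}$,
where
\[
    G_k=\lim_{M\to\infty}\int_M^{M+1}
    \bigl(F(p^{-u})-cu\bigr)e^{2k\pi iu}\dd u.
\]
Near $0$ both $F(x)$ and $\psi(x)$ are $O(x)$. So, with $R:=p^{-M}$,
\begin{align*}
    \int_M^{M+1}F(p^{-u})e^{2k\pi iu}\dd u
    &=\int_{-\infty}^M\bigl(F(p^{-u-1})-F(p^{-u})\bigr)
    e^{2k\pi iu}\dd u\\
    &=\frac1L\int_0^R\bigl(c(1-e^{-x})+\psi(x)\bigr)
    x^{\chi_k-1}\dd x.
\end{align*}
The term $\psi$ contributes $\psi^*(\chi_k)/L+o(1)$. Since
$R^{\chi_k}=1$ and $\Gamma'(1)=-\gamma$, integration by parts gives
\[
    \int_0^R(1-e^{-x})x^{\chi_k-1}\dd x=
    \begin{cases}
        ML+\gamma+o(1),&k=0,\\
        1/\chi_k-\Gamma(\chi_k)+o(1),&k\ne0.
    \end{cases}
\]
Finally, $\int_M^{M+1}ue^{2k\pi iu}\dd u$ equals $M+\frac12$ for
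$k=0$ and $1/(L\chi_k)$ otherwise. Combining these three evaluations
gives the stated $G_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mean}]
By \eqref{mom}, $\mathbb{E}(X_n)=\tf_1(n)+O(n^{-1})$. Apply
Lemma~\ref{fourier} to \eqref{f} with $c=1$ and $\psi=\phi$. The
bounds on $\phi$ and $\phi'$ hold because $\tf_1$ and $\tf_1'$ grow
at most polynomially.
\end{proof}

\paragraph{The variance.}
The law of total variance, applied to the mixture \eqref{A} at
$x/p$, gives
\begin{equation}\label{V}
    \tV(x/p)-\tV(x)=\phi_V(x),
\end{equation}
where
\[
    \phi_V(x):=e^{-x}\Bigl(\tV(qx/p)-\tV(x)
    +(1-e^{-x})\bigl(1+\tf_1(x)-\tf_1(qx/p)\bigr)^2\Bigr).
\]

\begin{thm}
As $n\to\infty$,
\[
    \mathbb{V}(X_n)=Q_V(\log_{1/p}n)+O(n^{-1}),\qquad
    Q_V(u):=\frac1{\log(1/p)}\sum_{k\in\mathbb{Z}}
    \phi_V^*(\chi_k)e^{-2k\pi iu}.
\]
The function $Q_V$ is continuous and periodic, so the variance is
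bounded. For $p=1/2$ we have $\mathbb{V}(X_n)=1+O(n^{-1})$.
\end{thm}

\begin{proof}
Write $\mathbb{V}(X_n)=\mathbb{E}((X_n-\lambda)^2)
-(\mathbb{E}(X_n)-\lambda)^2$. The difference
$\mathbb{E}(X_n)-\lambda$ is bounded by Theorem~\ref{thm-mean}, so
\eqref{mom} yields $\mathbb{V}(X_n)=\tV(n)+O(n^{-1})$. Now apply
Lemma~\ref{fourier} to \eqref{V} with $c=0$ and $\psi=\phi_V$; its
hypotheses again follow from polynomial growth. If $p=1/2$, then
$\phi_V(x)=e^{-x}-e^{-2x}$, and
$\tV(x)=\sum_{j\ge1}\phi_V(x/2^j)=1-e^{-x}$.
\end{proof}

\paragraph{Asymptotic distribution.}
The functions $\tA_k$ can be written down explicitly. We have
$\tA_0(x)=e^{-x}$. For $k\ge1$, we iterate the last term of
\eqref{A} and use $\tA_k(0)=0$ to get
\[
    \tA_k(x)=\sum_{j\ge0}e^{-(1-q^j)x}\bigl(1-e^{-pq^jx}\bigr)
    \tA_{k-1}(pq^jx).
\]
By induction on $k$, with $y_r:=p^rq^{j_1+\cdots+j_r}x$,
\[
    \tA_k(x)=\sum_{j_1,\dots,j_k\ge0}
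    e^{-x+(q/p)(y_1+\cdots+y_k)}\prod_{1\le r\le k}(1-e^{-y_r}).
\]
Following \cite{FHIM}, put
\[
    \Omega(x):=\prod_{j\ge0}\bigl(1-e^{-p^{-j}x}\bigr),\qquad
    \hat R_k(x):=\Omega(x)e^{-px}\tA_k(qx),\qquad
    \eta(n):=\lambda-\lfloor\lambda\rfloor.
\]
Note that $\hat R_k\ge0$, that $\hat R_k=0$ for $k<0$, and that
$\sum_k\hat R_k(x)\le e^{-px}$.

\begin{thm}\label{thm-dist}
Uniformly in $k\in\mathbb{Z}$,
\[
    \mathbb{P}\bigl(X_n=\lfloor\log_{1/p}n\rfloor+k\bigr)
    =\sum_{j\ge0}\hat R_j\bigl(p^{-\eta(n)+k-j}\bigr)+O(n^{-1}).
\]
Moreover, the sum over all $k$ of the absolute values of the errors
is $O(n^{-1})$.
\end{thm}

\begin{proof}
We use the normalization by $\Omega$ from \cite{FHIM}. Since
$\Omega(px)=(1-e^{-px})\Omega(x)$, equation \eqref{A} is equivalent
to
\[
    \hat R_j(x)=\Omega(x)\tA_j(x)-\Omega(px)\tA_{j-1}(px).
\]
Hence in $D_k:=\sum_{j\ge0}\hat R_j(p^{k-j}n)$ the terms with
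$j\le k$ telescope, and
\[
    D_k=\Omega(n)\tA_k(n)+\sum_{h\ge1}\hat R_{k+h}(p^{-h}n)
    \qquad(k\in\mathbb{Z}).
\]
It follows that
\[
    \sum_{k\in\mathbb{Z}}|D_k-\tA_k(n)|
    \le1-\Omega(n)+\sum_{h\ge1}e^{-p^{1-h}n}
    \le2\sum_{h\ge0}e^{-p^{-h}n}=O(e^{-n}).
\]
By Proposition~\ref{prop},
$\sum_{k\in\mathbb{Z}}|\mathbb{P}(X_n=k)-D_k|=O(n^{-1})$. Replace
$k$ by $\lfloor\lambda\rfloor+k$ and use
$p^{\lfloor\lambda\rfloor}n=p^{-\eta(n)}$.
\end{proof}

Summing over all values up to $k$, and grouping the terms that have
the same argument, we recover the distribution function given in
\cite{FHIM}.

\begin{cor}
Let $\hat S_j:=\hat R_0+\cdots+\hat R_j$. Uniformly in
$k\in\mathbb{Z}$,
\[
    \mathbb{P}\bigl(X_n\le\lfloor\log_{1/p}n\rfloor+k\bigr)
    =\sum_{j\ge0}\hat S_j\bigl(p^{-\eta(n)+k-j}\bigr)+O(n^{-1}).
\]
\end{cor}

Theorem~\ref{thm-dist} also shows that $X_n-\lfloor\lambda\rfloor$
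has no limit law. Indeed,
$d_k(\theta):=\sum_{j\ge0}\hat R_j(p^{-\theta+k-j})$ is continuous
in $\theta$, and both $0$ and $1$ are limit points of $\eta(n)$. A
limit law would therefore give each integer $k$ the mass
$d_k(0)=d_k(1)$. But $d_k(1)=d_{k-1}(0)$, so all these masses would
be equal, which is impossible.

\section*{Appendix. Le Cam's inequality with a weight}

The following is the familiar telescoping proof of Le Cam's
inequality \cite{LeCam60,Steele94}, carried out in a weighted norm.
Taking $t=p^j$ gives \eqref{small}.

\begin{lmm}\label{lecam}
For $n\ge1$, $0<t\le1$ and $0<\rho<1$,
\[
    \sum_{m\ge0}\rho^m\bigl|\Bin_{n,t}(m)-\Po_{nt}(m)\bigr|
    \le6nt^2e^{-(1-\rho)nt}.
\]
\end{lmm}

\begin{proof}
The norm $\|a\|:=\sum_{m\ge0}\rho^m|a(m)|$ is submultiplicative
under convolution. For $\alpha:=\Bin_{1,t}$ and $\beta:=\Po_t$ we
have $\|\alpha\|=1-(1-\rho)t\le e^{-(1-\rho)t}=\|\beta\|$. Both laws
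have total mass $1$, and $\alpha(m)>\beta(m)$ only for $m=1$, so
$\|\alpha-\beta\|\le2(t-te^{-t})\le2t^2$. Writing convolution as a
product,
\[
    \|\alpha^n-\beta^n\|
    =\Bigl\|(\alpha-\beta)\sum_{0\le h<n}\alpha^h\beta^{n-1-h}\Bigr\|
    \le2nt^2e^{-(1-\rho)(n-1)t}.
\]
Here $\alpha^n=\Bin_{n,t}$ and $\beta^n=\Po_{nt}$, and
$2e^{(1-\rho)t}\le2e<6$.
\end{proof}

\end{document}
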